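\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sC}{\mathscr C}
\newcommand{\cO}{\mathcal O}
\newcommand{\STwo}{$\mathrm S_2$}
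\newcommand{\GOne}{$\mathrm G_1$}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Short proofs of depth bounds and base change for $F$-pure singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Patakfalvi and Schwede on the depth of divisorial sheaves on sharply $F$-pure pairs. The proof allows indices divisible by $p$, and it yields their Cohen-Macaulayness theorem for strongly $F$-regular pairs at the same time. We also give a short proof of base change for relative canonical sheaves in families with $F$-pure fibers.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PS}, Patakfalvi and Schwede proved characteristic $p>0$ versions of Koll\'ar's theorems on the depth of divisorial sheaves \cite{Kol}. Their main theorem, \cite[Theorem 3.8]{PS}, bounds the depth of certain rank one reflexive sheaves on a sharply $F$-pure pair, at points that are not $F$-pure centers. Their main application, \cite[Corollary 4.13]{PS}, is base change for relative canonical sheaves.

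This note gives shorter proofs of both. The two proofs are independent of each other and use no result of \cite{PS}. We state the application first, in the stronger form due to Koll\'ar and Kov\'acs. All schemes are Noetherian, $F$-finite and of characteristic $p>0$.

\medskip\noindent
{\bf Theorem \ref{thm:basechange}.} (cf.\ \cite[Corollary 4.13]{PS}, \cite[Corollary 1.5]{KK})
{\it If $f:X\to Y$ is flat and of finite type and its fibers are $F$-pure, then every cohomology sheaf of $\omega^\bullet_{X/Y}$ is flat over $Y$ and commutes with arbitrary base change.}
\medskip

The depth theorem takes the following form. Here $P$ is the splitting prime of the pair. For a sharply $F$-pure pair, $V(P)$ is the smallest $F$-pure center.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} (cf.\ \cite[Theorem 3.8]{PS}, \cite[Theorem 3(1)]{Kol})
{\it Let $R$ be a reduced \STwo{} local ring, and let $0\le\Delta'\le\Delta$ be $\mathbb R$-divisors with no component in the singular locus. Let $r>0$ be an integer such that $r\Delta'$ is integral, and let $M$ be a reflexive fractional ideal with $M^{(-r)}\cong R(r\Delta')$. Then
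\[
\depth M\ \ge\ \min\{2+\dim R/P,\ \dim R\}.
\]
In particular, if $(R,\Delta)$ is sharply $F$-pure and the closed point is not an $F$-pure center, then $\depth M\ge\min\{3,\dim R\}$.}
\medskip

The last assertion is \cite[Theorem 3.8]{PS} without the hypotheses that $R$ is \GOne{} and that $p\nmid r$. The problem of allowing indices divisible by $p$ is part of \cite[Question 4.29]{PST}. The other two depth theorems of \cite{PS}, on strongly $F$-regular pairs and on ideals of unions of $F$-pure centers, come from the same argument; see Corollary \ref{cor:CM} and Theorem \ref{thm:ideal}.

The proof in \cite{PS} first constructs a Frobenius splitting that is not compatible with the maximal ideal and whose degree is matched to $r$. It then twists and reflexifies, proves that the annihilator of $H^2_\fm(M)$ is radical, and shows by a computation with \v Cech classes that this annihilator is compatible with the splitting. We replace these steps by the single identity
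\[
\phi\bigl(u^{-s}\cdot c\cdot u^s m^{p^e}\bigr)=\phi(c)\,m
\]
in the total ring of fractions. When $\phi(c)=1$, it factors the identity map of $M$ through multiplication by $c$ on another module, and we choose $c$ to kill the relevant local cohomology of that module. One also need not check that $M$ is invertible in codimension one.

For base change, \cite{PS} combines the depth theorem with the $F$-different, $F$-adjunction, an induction on the base and results on reflexive sheaves in families. The proof in \cite{KK} avoids these. It lifts local cohomology classes to thickenings of a fiber, treats Artinian bases by a study of filtrations, and then proves a separate criterion to pass to general bases; see \cite{CR} for a graded version. We keep the lifting strategy of \cite{KK}, and replace the last two stages by one application of local duality and one short lemma about complexes, Lemma \ref{lem:complex}.

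\begin{remark}
Several ideas in the depth argument come from earlier work. Splitting off an element that kills local cohomology is the standard proof that strongly $F$-regular rings are Cohen-Macaulay, and it is used in \cite[Theorem 3.1]{PS}. The splitting prime, and the bound $\depth R\ge\dim R/P$, are due to Aberbach and Enescu \cite{AE}. Closest to our argument is the work of De Stefani, Grifo and N\'u\~nez-Betancourt \cite[Proposition 2.4 and the proof of Theorem 2.6]{DGN}. They combine these two ideas to compute the depth of $G(R)$, where $R$ is complete and $F$-pure and $G$ is an additive functor commuting with $F_*$, and they obtain the bound above for $M=R$ and $\Delta=0$. Lemma \ref{lem:factor} adapts their argument to pairs and to two different modules. That Frobenius pullbacks of a torsion divisor class range over finitely many modules, whatever its order, was exploited by Dao and Se \cite{DS}, who extended \cite[Theorem 3.1]{PS} by counting lengths. Finally, when $r\mid p^e-1$, our two maps are an explicit form of the maps $M\to F^e_*M\to M$ in \cite{PS}. What we add is the direct construction of such maps for every $e$ and $r$, and the observation that the whole theorem then follows from the annihilator argument.
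\end{remark}

\section{Preliminaries on $F$-singularities}

\begin{notation}
All rings are Noetherian, $F$-finite and of characteristic $p>0$, and $q$ always stands for $p^e$. We regard an $R$-linear map $F^e_*R\to R$ as an additive map $\phi:R\to R$ satisfying $\phi(a^qb)=a\phi(b)$. It extends uniquely to the total ring of fractions $K$, where it satisfies the same rule for all $a,b\in K$. The zero module has depth $\infty$.
\end{notation}

Apart from elementary properties of depth and local cohomology and the Auslander-Buchsbaum formula, the depth theorems use only the following facts.

\begin{fact}\label{fact}\leavevmode
\begin{itemize}
\item[(a)] An $F$-finite local ring is a quotient of a regular local ring \cite[Remark 13.6]{Gab}. In particular it is catenary.
\item[(b)] A catenary \STwo{} local ring $R$ is equidimensional \cite[5.10.9]{EGA}. Thus $\height Q+\dim R/Q=\dim R$ for each prime $Q$.
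\item[(c)] (Local duality \cite[Corollary 3.5.9]{BH}.) If $(S,\fm)$ is a Cohen-Macaulay local ring of dimension $n$ with canonical module $\omega_S$, then $H^i_\fm(N)$ is the Matlis dual of $\Ext^{n-i}_S(N,\omega_S)$, naturally in the finite $S$-module $N$.
\end{itemize}
\end{fact}

\begin{definition}[Divisors and fractional ideals]
Let $R$ be reduced and \STwo. A \emph{divisor} is a finite formal combination of height one primes at which $R$ is regular. For an integral divisor $E$, the module $R(E)\subseteq K$ consists of the elements that lie in $t^{-1}R_Q$ at every height one prime $Q$, where $t$ is a local equation of $E$ at $Q$. Since $R$ is \STwo, we have $R(0)=R$.

A \emph{fractional ideal} is a finite submodule $M\subseteq K$ with $MK=K$, that is, of rank one on each component. Homomorphisms between fractional ideals are multiplications by elements of $K$, and isomorphisms are multiplications by units of $K$. In particular
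\[
M^*:=\Hom_R(M,R)=\{a\in K: aM\subseteq R\}.
\]
We write $M^j$ for the product of $j$ copies of $M$ inside $K$. The reflexive power $M^{(-r)}$ may be defined as $(M^r)^*$ or as $((M^*)^r)^{**}$. We use only the inclusions
\begin{equation}\label{eq:power}
(M^*)^r\subseteq M^{(-r)}\subseteq (M^r)^*,
\end{equation}
which hold with either definition.
\end{definition}

\begin{definition}[Pairs and $F$-pure centers]
A \emph{Cartier subalgebra} $\sC$ on a local ring $R$ is a collection of subgroups $\sC_e\subseteq\Hom_R(F^e_*R,R)$, for $e\ge0$, such that $\sC_0=R$ and $\sC_{e'}\circ\sC_e\subseteq\sC_{e+e'}$. An ideal $I$ is \emph{compatible} if $\phi(I)\subseteq I$ for all $e$ and all $\phi\in\sC_e$.

The pair $(R,\sC)$ is \emph{sharply $F$-pure} if some $\phi\in\sC_e$ with $e>0$ is surjective. In that case $R$ is reduced, and the \emph{$F$-pure centers} are the sets $V(Q)$ with $Q$ a compatible prime. The pair is \emph{strongly $F$-regular} if $0$ is its only proper compatible ideal. The ring $R$ is \emph{$F$-pure} if some $R$-linear map $F^e_*R\to R$ with $e>0$ is surjective. A scheme is $F$-pure if its local rings are.
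\end{definition}

\begin{example}[The Cartier subalgebra of a divisor]
Let $R$ be reduced and \STwo, and let $\Delta\ge0$ be an $\mathbb R$-divisor. The pair $(R,\Delta)$ means $(R,\sC^\Delta)$, where
\[
\sC^\Delta_e=\bigl\{\phi\in\Hom_R(F^e_*R,R):\ \phi\bigl(R(\lceil (q-1)\Delta\rceil)\bigr)\subseteq R\bigr\}.
\]
These groups are closed under composition. Indeed, put $E_e=\lceil(p^e-1)\Delta\rceil$. Then $E_{e+e'}\le E_e+qE_{e'}$, and every $\phi\in\sC^\Delta_e$ maps $R(E_e+qE_{e'})$ into $R(E_{e'})$. The latter is checked at height one primes, where $E_{e'}$ is principal.
\end{example}

We need two standard lemmas, and we include their proofs. The first describes the \emph{splitting prime} of a pair \cite{AE,BST}.

\begin{lemma}\label{lem:prime}
Let $\sC$ be a Cartier subalgebra on a local ring $(R,\fm)$, and put
\[
P=\{c\in R:\ \phi(c)\in\fm\text{ for all }e\ge0\text{ and all }\phi\in\sC_e\}.
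\]
Then $P$ is the largest proper compatible ideal, and it is prime. For each $c\in R\setminus P$, there are $e\ge 0$ and $\phi\in\sC_e$ with $\phi(c)=1$.
\end{lemma}

\begin{proof}
Since $\sC_0=R$ and $\sC$ is closed under composition, $P$ is a compatible ideal contained in $\fm$. By definition it contains every such ideal. If $c\notin P$, then some $\phi(c)$ is a unit, and we may rescale $\phi$ so that $\phi(c)=1$. If also $b\notin P$, say $\psi(b)=1$, then $\psi\phi(b^qc)=1$. Hence $b^qc\notin P$, and so $bc\notin P$.
\end{proof}

In particular, the closed point of a sharply $F$-pure pair fails to be an $F$-pure center exactly when $\dim R/P\ge1$.

\begin{lemma}\label{lem:ann}
Let $N$ be a finite module over a local ring $(R,\fm)$, and let $Q$ be a prime. If $i<\depth N_Q+\dim R/Q$, then some $c\in R\setminus Q$ kills $H^i_\fm(N)$.
\end{lemma}

\begin{proof}
Write $R$ as a quotient of a regular local ring $S$ of dimension $n$, and view $Q$ as a prime of $S$. Either $N_Q=0$, or the Auslander-Buchsbaum formula gives
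\[
\pd_{S_Q}N_Q=n-\dim R/Q-\depth N_Q<n-i.
\]
So the finite module $\Ext^{n-i}_S(N,S)$ vanishes at $Q$, and is killed by some $c\notin Q$. By local duality, $c$ kills $H^i_\fm(N)$.
\end{proof}

\section{Depth and the splitting prime}

In this section $(R,\fm)$ is local, $x$ is its closed point, and $P$ is the splitting prime of the pair under discussion. All the depth bounds come from the next lemma.

\begin{lemma}[cf.\ {\cite[Proposition 2.4]{DGN}}]\label{lem:factor}
Let $(R,\sC)$ be a pair, and let $M$ and $N$ be finite $R$-modules. Suppose that for every $e\ge0$ and $\phi\in\sC_e$ there are $R$-linear maps $\alpha:M\to F^e_*N$ and $\beta:F^e_*N\to M$ such that
\begin{equation}\label{eq:factor}
\beta\bigl(c\,\alpha(m)\bigr)=\phi(c)\,m\qquad\text{for all }c\in R,\ m\in M,
\end{equation}
where the product $c\,\alpha(m)$ is taken in $N$. Then $\depth M\ge\depth N_P+\dim R/P$.
\end{lemma}

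\begin{proof}
Let $i<\depth N_P+\dim R/P$. By Lemmas \ref{lem:ann} and \ref{lem:prime}, there are $c\in R$ and $\phi\in\sC_e$ with $cH^i_\fm(N)=0$ and $\phi(c)=1$. By \eqref{eq:factor}, the composition
\[
M\xrightarrow{\ \alpha\ }F^e_*N\xrightarrow{\ F^e_*(\cdot c)\ }F^e_*N\xrightarrow{\ \beta\ }M
\]
is the identity. Since $H^i_\fm$ commutes with $F^e_*$, it takes the middle map to zero. Hence $H^i_\fm(M)=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[cf.\ {\cite[Theorem 3.8]{PS}}]\label{thm:main}
Let $R$ be a reduced \STwo{} local ring, let $0\le\Delta'\le\Delta$ be $\mathbb R$-divisors, and let $P$ be the splitting prime of $(R,\Delta)$. Let $r>0$ be an integer such that $r\Delta'$ is integral, and let $M$ be a reflexive fractional ideal with $M^{(-r)}\cong R(r\Delta')$. Then
\[
\depth M\ \ge\ \min\{2+\dim R/P,\ \dim R\}.
\]
In particular, if $(R,\Delta)$ is sharply $F$-pure and $x$ is not an $F$-pure center, then $\depth M\ge\min\{3,\dim R\}$.
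\end{theorem}

\begin{proof}
Write $M^{(-r)}=u\,R(r\Delta')$ with $u$ a unit of $K$. Since $1\in R(r\Delta')$, the inclusions \eqref{eq:power} give
\[
um^r\in R\quad\text{for } m\in M,\qquad\qquad u^{-1}a^r\in R(r\Delta')\quad\text{for } a\in M^*.
\]
Put $N_j=((M^*)^j)^*$, which contains $M^j$. We apply Lemma \ref{lem:factor} with $N=N_1\oplus\dots\oplus N_r$.

Given $\phi\in\sC^\Delta_e$, write $q=rs+j$ with $s\ge0$ and $1\le j\le r$. Define
\[
\alpha(m)=u^sm^q\quad (m\in M),\qquad\qquad\beta(z)=\phi(u^{-s}z)\quad (z\in N_j).
\]
Then $\alpha(m)=(um^r)^sm^j$ lies in $N_j$. For $a\in M^*$ and $z\in N_j$ we have $a^jz\in R$, and so
\[
a\,\beta(z)=\phi\bigl((u^{-1}a^r)^s\,a^jz\bigr)\in\phi\bigl(R(rs\Delta')\bigr)\subseteq R,
\]
because $rs\Delta'\le(q-1)\Delta$. Thus $\beta(z)$ lies in $M^{**}=M$. Extending $\beta$ by zero on the other summands of $N$, we obtain $R$-linear maps $\alpha:M\to F^e_*N$ and $\beta:F^e_*N\to M$. They satisfy
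\[
\beta\bigl(c\,\alpha(m)\bigr)=\phi(c\,m^q)=\phi(c)\,m .
\]
Hence $\depth M\ge\depth N_P+\dim R/P$.

Being a dual, $N$ is the kernel of a map between finite free modules. Therefore $\depth N_P\ge\min\{2,\depth R_P\}=\min\{2,\height P\}$, and the first assertion follows from Fact \ref{fact}(b). The second is the case $\dim R/P\ge1$.
\end{proof}

\begin{corollary}[cf.\ {\cite[Theorem 3.1 and Corollary 3.3]{PS}, \cite{DS}}]\label{cor:CM}
Let $(R,\Delta)$ be strongly $F$-regular, and let $D$ be an integral divisor with $rD\sim r\Delta'$ for some integer $r>0$ and some $0\le\Delta'\le\Delta$. Then $R(-D)$ is Cohen-Macaulay.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to $M=R(-D)$, noting that $P=0$.
\end{proof}

For a compatible ideal, the maps in Lemma \ref{lem:factor} need no twist.

\begin{theorem}[{\cite[Theorem 3.6]{PS}}]\label{thm:ideal}
Let $R$ be \STwo, let $(R,\sC)$ be sharply $F$-pure, and assume that $x$ is not an $F$-pure center. Let $Z$ be a nonempty closed union of $F$-pure centers containing no component of $\Spec R$, and let $I$ be its radical ideal. Then $\depth I\ge\min\{3,1+\codim_Zx\}$.
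\end{theorem}

\begin{proof}
The ideal $I$ is an intersection of compatible primes, so it is compatible. Taking $M=N=I$, $\alpha(m)=m^q$ and $\beta=\phi|_I$ in Lemma \ref{lem:factor} gives
\[
\depth I\ge\depth I_P+\dim R/P.
\]
Each center $V(Q)\subseteq Z$ satisfies $Q\subseteq P$ and $\height Q\ge1$. Hence $R_P$ has positive depth, and so does its submodule $I_P$. If $Z=V(P)$, we get $\depth I\ge1+\codim_Zx$. Otherwise $Q\subsetneq P$ for one of these centers. Then $\depth R_P\ge2$, while $(R/I)_P$ is reduced of positive dimension and so has positive depth. It follows that $\depth I_P\ge2$, and thus $\depth I\ge3$.
\end{proof}

\section{Base change}

\subsection{Auxiliary results}

Frobenius enters only through the first lemma of this section. The descending chain argument is a variant of that of Singh and Walther \cite[Lemma 2.5]{SW}; see also \cite{Ma}. Its application to thickenings comes from \cite[Remark 3.4]{MSS} and \cite{KK}.

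\begin{lemma}\label{lem:lift}
Let $(B,\fm)$ be a local ring, and let $J$ be a nilpotent ideal such that $R=B/J$ is $F$-pure. Then $H^i_\fm(B)\to H^i_\fm(R)$ is surjective for all $i$.
\end{lemma}

\begin{proof}
Fix a surjective $\phi:F^e_*R\to R$ with $e>0$. On $H=H^i_\fm(R)$, the $q$th power map and $\phi$ induce additive maps, which we call $\Phi$ and $\phi$. For $a\in R$, the map $b\mapsto\phi(ab^q)$ on $R$ is multiplication by $\phi(a)$. By functoriality, $\phi(a\Phi(\eta))=\phi(a)\eta$ for $\eta\in H$. So if $H_n$ is the $R$-span of $\Phi^n(H)$, then $\phi(H_{n+1})=H_n$.

Since $H$ is Artinian, there is an $n$ with $H_n=H_{n+s}$ for all $s\ge0$. Applying $\phi^n$ gives $H=H_s$ for all $s$. For large $s$, the $q^s$th power map of $B$ kills $J$, so that of $R$ factors as $R\to B\to R$. The image of $H^i_\fm(B)$ is therefore a submodule of $H$ containing $\Phi^s(H)$, and hence is all of $H$.
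\end{proof}

The second lemma holds in any characteristic. It uses cokernels as in the classical theory of cohomology and base change \cite[III.12]{Har}, together with the local criterion of flatness \cite[Theorem 22.3]{Mat} in the following form. If $(A,\fn)\to S$ is a local homomorphism of Noetherian local rings, then a finite $S$-module $W$ is $A$-flat provided that $W/\fn^tW$ is flat over $A/\fn^t$ for every $t\ge1$. From now on, tensor products are over $A$.

\begin{lemma}\label{lem:complex}
Let $(A,\fn,k)\to S$ be a local homomorphism, and let $C$ be a complex of finite $S$-modules that are flat over $A$. Suppose that $H^i(C\otimes k)\to H^i(C\otimes L)$ is injective for every $i$ and every embedding of $k$ into an $A$-module $L$ of finite length. Then each $H^i(C)$ is $A$-flat, and $H^i(C)\otimes L\to H^i(C\otimes L)$ is an isomorphism for every $A$-module $L$.
\end{lemma}

\begin{proof}
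We first show that $T=H^i(C\otimes-)$ takes every inclusion $L'\subseteq L$ of finite length modules to an injection, by induction on the length of $L'$. If $L'\ne0$, choose a submodule $k\subseteq L'$. An element of the kernel of $T(L')\to T(L)$ maps to zero in $T(L'/k)$, by the inductive hypothesis for $L'/k\subseteq L/k$. So it comes from $T(k)$, and it is zero because $T(k)\to T(L)$ is injective.

Put $W^i=\coker(C^{i-1}\to C^i)$. For every $A$-module $L$ there is a natural exact sequence
\begin{equation}\label{eq:four}
0\to H^i(C\otimes L)\to W^i\otimes L\to C^{i+1}\otimes L\to W^{i+1}\otimes L\to0 .
\end{equation}
As functors of $L$, the first and third terms preserve injections of finite length modules. Hence so does the second. Thus $W^i/\fn^tW^i$ is flat over $A/\fn^t$ for all $i$ and $t$, and every $W^i$ is $A$-flat by the local criterion.

For $L=A$, the last three terms of \eqref{eq:four} are now flat. Therefore $H^i(C)$ is flat, and this sequence stays exact after tensoring with any $L$. Comparing the result with \eqref{eq:four} gives the isomorphism.
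\end{proof}

\subsection{The relative canonical sheaf}

We recall the local description of $\omega^\bullet_{X/Y}=f^!\cO_Y$ for a flat morphism $f:X\to Y$ of finite type; see \cite[Tag 0E2S]{Stacks}. If $X$ is closed in $U=\mathbb A^\ell_Y$, then as a complex on $U$ it is $\mathbf R\mathcal Hom_U(\cO_X,\cO_U)[\ell]$, and its base change maps are those of $\mathbf R\mathcal Hom$. If the fibers have pure dimension $d$, then $\omega_{X/Y}$ is its cohomology sheaf in degree $-d$.

\begin{theorem}[cf.\ {\cite[Corollary 4.13]{PS}, \cite[Corollary 1.5]{KK}}]\label{thm:basechange}
If $f:X\to Y$ is flat and of finite type and its fibers are $F$-pure, then every cohomology sheaf of $\omega^\bullet_{X/Y}$ is flat over $Y$ and commutes with arbitrary base change. In particular, this holds for $\omega_{X/Y}$ when the fibers are equidimensional.
\end{theorem}

\begin{proof}
Both assertions can be checked on stalks. Let $(B,\fm)$ be the local ring of a point of $X$, and let $(A,\fn,k)$ be that of its image in $Y$. Write $B$ as a quotient of a local ring $S$ of $\mathbb A^\ell_A$. Choose a resolution $G_\bullet\to B$ by finite free $S$-modules, and put $C=\Hom_S(G_\bullet,S)$. Since $B$ and $S$ are $A$-flat, $G_\bullet\otimes L$ resolves $B\otimes L$ for every $A$-module $L$. So for each $A$-algebra $A'$, the complex $(C\otimes A')[\ell]$ computes the relative dualizing complex of $B\otimes A'$ over $A'$. It is therefore enough to verify the hypothesis of Lemma \ref{lem:complex} for $C$.

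Fix an embedding $k\subseteq L$ with $L$ of finite length. Reducing $A$, $S$, $B$ and $G_\bullet$ modulo a power of $\fn$ that kills $L$, we may assume that $A$ is Artinian. Let $E$ be the injective hull of $k$ over $A$, and write $L^\vee=\Hom_A(L,E)$. As $S$ is flat over $A$ with regular fiber, it is Cohen-Macaulay with canonical module $\omega_S=S\otimes E$ \cite[Theorem 3.3.14]{BH}. By flatness,
\[
\Ext^j_S(S\otimes L^\vee,\omega_S)=S\otimes\Ext^j_A(L^\vee,E),
\]
which is $S\otimes L$ for $j=0$ and zero for $j>0$. We may thus compute $\Ext$ with the resolution $G_\bullet\otimes L^\vee$, and obtain
\[
\Ext^i_S(B\otimes L^\vee,\omega_S)\cong H^i(C\otimes L),
\]
naturally in $L$. By local duality, with $n=\dim S$, the Matlis dual of $H^i(C\otimes k)\to H^i(C\otimes L)$ is the map
\begin{equation}\label{eq:dual}
H^{n-i}_\fm(B\otimes L^\vee)\longrightarrow H^{n-i}_\fm(B\otimes k)
\end{equation}
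induced by the surjection $L^\vee\to k^\vee\cong k$. It remains to see that \eqref{eq:dual} is surjective. The map $A\to k$ lifts to $A\to L^\vee$. Hence $H^{n-i}_\fm(B)\to H^{n-i}_\fm(B\otimes k)$, which is surjective by Lemma \ref{lem:lift}, factors through \eqref{eq:dual}.
\end{proof}

\begin{remark}
The scheme underlying a sharply $F$-pure pair is $F$-pure. So Theorem \ref{thm:basechange} contains both base change statements of \cite{PS}: Corollary 4.13, over a smooth base, and Corollary 4.15, for projective families over a reduced base. Our proofs need a surjective map $\phi$, and they say nothing about log canonical singularities that are not $F$-pure.
\end{remark}

\end{document}
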